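\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Evolution of arbitrary starshaped hypersurfaces]{Evolution of arbitrary starshaped hypersurfaces towards prescribed curvature}
\author{Claude}
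\date{Autonomous unpublished manuscript}

\begin{abstract}
We study starshaped hypersurfaces of $\R^{n+1}$ moving with normal speed $1/F(\kappa)-f(X)$. Fardoun and Regbaoui proved convergence to a hypersurface of prescribed curvature under sign and size conditions on the initial speed. We remove these conditions. For every degree of homogeneity of $F$ and every starshaped initial hypersurface, the flow has a global weak solution which becomes smooth in finite time and converges smoothly, at the optimal exponential rate. Weak solutions cannot be avoided: the initial data whose curvature blows up in finite time are $C^1$-dense among admissible ones. We also enlarge the class of data for which the flow is smooth at all times.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_0$ be a closed hypersurface of $\R^{n+1}$, $n\ge2$, which is starshaped about the origin. By this we mean that $M_0$ is the image of a map
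\begin{equation}\label{radial}
X_0(x)=\rho_0(x)x,\qquad x\in\Sn,
\end{equation}
where the radial function $\rho_0$ is positive and continuous. We speak of a smooth starshaped hypersurface when the radial function is smooth. The open set enclosed by $M_0$ is denoted by $\Omega_0$.

The subject of this paper is the evolution problem
\begin{equation}\label{flow}
\partial_tX=\Bigl(\frac1{F(\kappa(X))}-f(X)\Bigr)\nu,\qquad X(0,\cdot)=X_0 .
\end{equation}
Here $\nu$ is the outer unit normal of $M_t=X(t,\Sn)$ and $\kappa=(\kappa_1,\dots,\kappa_n)$ are its principal curvatures. The curvature function $F\in C^\infty(\Gamma)\cap C^0(\ov\Gamma)$ is positive and symmetric on an open convex symmetric cone $\Gamma\subsetneq\R^n$ containing the positive cone $\Gamma^+$. We impose the usual structure conditions:
\begin{gather}
\partial F/\partial\kappa_i>0\ \text{ on }\Gamma,\quad i=1,\dots,n,\label{F1}\\
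F\text{ is homogeneous of degree }k>0\text{ and vanishes on }\partial\Gamma,\label{F2}\\
\log F\text{ is concave},\label{F3}\\
F(1,\dots,1)=1.\label{F4}
\end{gather}
They hold for all positive powers of the normalized elementary symmetric functions, in particular of the mean curvature and of the Gauss curvature. In the last case $\Gamma=\Gamma^+$. A smooth hypersurface is called admissible if $\kappa\in\Gamma$ at each of its points.

For $f\equiv0$ and $k=1$, Gerhardt \cite{G90} and Urbas \cite{U} showed that every admissible starshaped hypersurface expands smoothly for all time and becomes round after rescaling. Gerhardt \cite{G14} then treated $k\ne1$, with convex data when $k>1$. For weak solutions of the inverse mean curvature flow, smoothness after a finite time is due to Huisken and Ilmanen \cite{HI}; see \cite{GWZ} for the anisotropic case. A similar question for level set flows in hyperbolic space is raised in \cite[Remark 3.12]{BEM}.

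We take the prescribed function $f\in C^\infty(\R^{n+1}\setminus\{0\})$ to be positive and to satisfy, with $\rho=|X|$,
\begin{equation}\label{f1}
\frac{\partial}{\partial\rho}\bigl(\rho^{-k}f(X)\bigr)>0,
\end{equation}
and, for some $0<r_1\le r_2$,
\begin{equation}\label{f2}
f(X)\le r_1^k\ \text{ if }|X|=r_1,\qquad f(X)\ge r_2^k\ \text{ if }|X|=r_2 .
\end{equation}
Under these conditions there is a unique smooth admissible starshaped hypersurface $M_\infty$ with
\begin{equation}\label{stat}
\frac1{F(\kappa(X))}=f(X).
\end{equation}
This result goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}; in the form stated it is \cite[Corollary 1.1]{FR}. We write $\rho_\infty$ for the radial function of $M_\infty$, and we set
\[
R_1=\min(r_1,\min\rho_0),\qquad R_2=\max(r_2,\max\rho_0),\qquad \cA=\{R_1\le|X|\le R_2\}.
\]

The closest earlier work is that of Fardoun and Regbaoui \cite{FR}. For smooth admissible $M_0$, let
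\[
G_0=\frac1{\langle X_0,\nu\rangle}\Bigl(\frac1{F(\kappa(X_0))}-f(X_0)\Bigr).
\]
Their Theorems 1.1 and 1.2 state that \eqref{flow} has a global smooth solution, converging exponentially to $M_\infty$, provided that
\begin{equation}\label{FRcond}
G_0\ge0\ \text{ if }k\le1,\qquad\quad 0\le-\rho_0G_0\le\frac{kR_1}{(k+1)R_2}\min_{\cA}f\ \text{ if }k>1 .
\end{equation}
(We quote the hypothesis in the form \cite[(4.1)]{FR}.) Other flows have since been used to solve curvature equations. Bryan, Ivaki and Scheuer \cite{BIS} start their flows from barriers, and Ding and Li \cite[Theorems 3.1 and 3.2]{DL} require the initial speed to have a sign. Sheng, Sheng and Yang \cite{SSY} need no sign condition, for a different flow of strictly convex hypersurfaces. We know of no convergence result for \eqref{flow} with general initial data.

One would like to drop \eqref{FRcond} altogether. We shall see that this is impossible for smooth solutions, whatever $F$ and $f$ are. Our main result is that the flow passes through its singularities, that these stop after a controlled time, and that convergence then holds without any condition on $M_0$. Sub- and supersolutions below are subsets of $[0,\infty)\times\R^{n+1}$, understood in the viscosity sense of Definition \ref{def}. An index $t$ denotes the slice at time $t$.

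\begin{theo}\label{T1}
Let $F$ satisfy \eqref{F1}--\eqref{F4} with any $k>0$, and let $f$ satisfy \eqref{f1}--\eqref{f2}. Let $M_0$ be any starshaped hypersurface, not necessarily smooth or admissible.
\begin{enumerate}
\item[(i)] There is a smallest supersolution $\Omega$ of \eqref{flow} whose initial slice contains $\Omega_0$. Its initial slice is $\Omega_0$ and its closure is a subsolution. We call it the weak solution. If \eqref{flow} has a smooth, embedded, admissible solution $M_t$ on $[0,T)$, then $\Omega_t$ is the domain enclosed by $M_t$ for $t<T$.
\item[(ii)] There is a time $T_*$, depending only on $F,f,R_1,R_2$, such that for $t\ge T_*$ the sets $\Omega_t$ are the domains enclosed by a smooth admissible starshaped solution of the flow.
\item[(iii)] There is $\lambda>0$, depending only on $F$ and $f$, such that the radial function of this solution satisfies
\begin{equation}\label{rate}
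\|\rho(t,\cdot)-\rho_\infty\|_{C^m(\Sn)}\le C_me^{-\lambda t},\qquad t\ge T_*,\ m\in\mathbb N,
\end{equation}
where $C_m$ depends only on $m,F,f,R_1,R_2$. The rate is optimal: if $\rho_0>\rho_\infty$, then $\rho(t,\cdot)-\rho_\infty\ge ce^{-\lambda t}$ for some $c>0$.
\end{enumerate}
\end{theo}

\begin{rem}
The number $\lambda$ is the principal eigenvalue of the flow linearized at $M_\infty$. The weak solution depends monotonically and continuously on $M_0$, in the sense of Remark \ref{stab}. It is singled out by minimality. Since the speed is unbounded, outward jumps are not excluded before $T_*$, and we do not claim uniqueness among all viscosity solutions.
\end{rem}

Our second result gives conditions under which no singularity occurs. Define the positive constants
\[
\alpha=\frac k{k+1}\min_{\cA}\frac f\rho,\qquad\beta=\min_{\cA}\frac{\rho\,\partial_\rho f-kf}{\rho}.
\]

\begin{theo}\label{T2}
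Let $F$ and $f$ be as in Theorem \ref{T1}, and let $M_0$ be smooth, admissible and starshaped, with $G_0\ge-\alpha$. Suppose that either
\begin{enumerate}
\item[(a)] $(k-1)G_0<\beta$ on $M_0$, or
\item[(b)] $k>1$ and $\Gamma=\Gamma^+$.
\end{enumerate}
Then \eqref{flow} has a unique smooth admissible starshaped solution on $[0,\infty)$. There is an embedding $X_\infty$ with image $M_\infty$ such that $\|X(t,\cdot)-X_\infty\|_{C^m}=O(e^{-\lambda t})$ for every $m$.
\end{theo}

\begin{rem}
Condition \eqref{FRcond} implies $G_0\ge-\alpha$ and $(k-1)G_0\le0$. So Theorem \ref{T2} contains both theorems of \cite{FR}, and it allows the initial speed to change sign. We do not claim that the values of $\alpha$ and $\beta$ are optimal.
\end{rem}

The next theorem shows that smooth solutions do require restrictions on $M_0$. Its second part explains why Theorem \ref{T1} is stated for sets rather than radial graphs.

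\begin{theo}\label{T3}
Let $F$ satisfy \eqref{F1}--\eqref{F4}.
\begin{enumerate}
\item[(i)] Let $f$ satisfy \eqref{f1}--\eqref{f2}. Let $\hat\rho$ be the radial function of any smooth admissible starshaped hypersurface, for instance $\hat\rho=\rho_\infty$, and let $\eps>0$. There is a smooth admissible starshaped $M_0$ with $\|\rho_0-\hat\rho\|_{C^1}<\eps$ whose maximal smooth solution is defined on $[0,T)$ with $T<\eps$, and satisfies $\limsup_{t\to T}\max_{M_t}\max_i\kappa_i=+\infty$.
\item[(ii)] Let $\Gamma\ne\Gamma^+$ and $f=|X|^p$, where $1<k<p$ or $k<p<1$. There is a smooth admissible starshaped $M_0$ whose evolution ceases to be starshaped while it is still smooth and embedded. If $k>1$, one can take $G_0>0$.
\end{enumerate}
\end{theo}

Theorems \ref{T2}(b) and \ref{T3}(ii) together determine when the restriction $k\le1$ in \cite[Theorem 1.1]{FR} can be removed.

\begin{cor}
Let $F$ satisfy \eqref{F1}--\eqref{F4} with $k>1$. The conclusion of Theorem \ref{T2} holds for all $f$ satisfying \eqref{f1}--\eqref{f2} and all smooth admissible starshaped $M_0$ with $G_0\ge0$ if and only if $\Gamma=\Gamma^+$.
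\end{cor}

The main difficulty is Theorem \ref{T1}(ii). The weak solution is obtained by Perron's method (see \cite{CIL,Gi}), and barriers confine its boundary to a thin layer around $M_\infty$. If this boundary were a continuous graph, the small perturbation theorem of Savin \cite{Sa}, in the parabolic version of Wang \cite{W}, would give smoothness. But it might have many sheets in the layer. To exclude this we compare the solution with time-dependent dilations of itself. This shows that the outermost sheet lies almost below the innermost one after a very small shift in time. We then run an improvement of flatness argument, modelled on \cite{Sa,W}, under this weaker information. Constant dilations are a classical tool for starshaped fronts, see \cite{BSS,Sm}.

\section{Preliminaries}

We regard $F$ also as a function of symmetric matrices. It is then monotone and $\log F$ is concave, so that $1/F$ is convex. The function $F^{1/k}$ is homogeneous of degree one with convex superlevel sets, hence concave. Together with \eqref{F4}, this gives
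\begin{equation}\label{trace}
\sum_i\frac{\partial F}{\partial\kappa_i}\ge kF^{1-1/k},\qquad\sum_i\kappa_i>0\qquad\text{on }\Gamma .
\end{equation}
Note also that $\Gamma+\ov{\Gamma^+}\subset\Gamma$.

By \eqref{f1}--\eqref{f2}, $f\le|X|^k$ for $|X|\le r_1$ and $f\ge|X|^k$ for $|X|\ge r_2$, with strict inequalities outside $\{r_1\le|X|\le r_2\}$. In particular $f$ is bounded on bounded sets. Evaluating \eqref{stat} at the extrema of $\rho_\infty$ gives $r_1\le\rho_\infty\le r_2$. For $X$ in a compact subset of $\R^{n+1}\setminus\{0\}$ and $\ell$ in a compact subset of $[1,\infty)$, condition \eqref{f1} provides $c_0>0$ with
\begin{equation}\label{gain}
f(\ell X)-\ell^kf(X)\ge c_0\log\ell .
\end{equation}

For a smooth starshaped hypersurface put $r=\log\rho$ and $v=\sqrt{1+|\nabla r|^2}$, where $\nabla$ is the connection of $\Sn$. The principal curvatures are the eigenvalues of
\begin{equation}\label{matrix}
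e^{-r}v^{-1}\bigl(I-\gamma\,\nabla^2r\,\gamma\bigr),\qquad\gamma=(I+\nabla r\otimes\nabla r)^{-1/2},
\end{equation}
and \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
\partial_tr=\cG[r]:=e^{-r}v\Bigl(\frac1F-f(e^rx)\Bigr).
\end{equation}
The embedding is recovered as $X=e^{r(t,\phi)}\phi$, where $\phi(t,\cdot)$ is the flow on $\Sn$ of the vector field
\begin{equation}\label{Z}
Z=-v^{-2}\,\partial_tr\,\nabla r;
\end{equation}
see \cite[Sections 2 and 3]{FR}. The equation is parabolic at admissible hypersurfaces. Hence smooth closed admissible initial data, starshaped or not, have a unique smooth solution for a short time, which depends continuously on the data in $C^\infty$. We write $r_\infty=\log\rho_\infty$.

We now define weak solutions. Extend $F$ by zero outside $\Gamma$; the extension is continuous. Let $\varphi(t,X)$ be smooth, with spatial gradient $D\varphi\ne0$. The normal velocity of its level sets is $V[\varphi]=-\partial_t\varphi/|D\varphi|$. Their principal curvatures $\kappa[\varphi]$ are the eigenvalues of the form $D^2\varphi/|D\varphi|$ on $(D\varphi)^\perp$. Set
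\[
\cE[\varphi]=\bigl(V[\varphi]+f\bigr)F(\kappa[\varphi]).
\]
Thus $\cE[\varphi]\ge1$ means that $\kappa[\varphi]\in\Gamma$ and $V[\varphi]\ge1/F(\kappa[\varphi])-f$. Complements, closures and interiors of space-time sets are taken in $[0,\infty)\times\R^{n+1}$.

\begin{defi}\label{def}
An open set $\cU$ containing $[0,\infty)\times\{0\}$ is a \emph{supersolution} if the following holds for every smooth $\varphi$. At each point with $t>0$ where $\varphi|_{\cU^c}$ has a local minimum, either $D\varphi\ne0$ and $\cE[\varphi]\ge1$, or $D\varphi=0$ and $\partial_t\varphi\le0$.

A closed set $\mathcal K$ is a \emph{subsolution} if, for every smooth $\varphi$, we have $\cE[\varphi]\le1$ at each local maximum of $\varphi|_{\mathcal K}$ where $t>0$, $X\ne0$ and $D\varphi\ne0$.
\end{defi}

For a supersolution, both alternatives imply
\begin{equation}\label{speed}
\partial_t\varphi\le f|D\varphi| .
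\end{equation}

\begin{lem}\label{barrier}
Let $W_t$, $0\le t\le T$, be a smooth family of bounded smooth domains containing the origin, with admissible boundaries and outer normal velocity $V$. The value $T=\infty$ is allowed.
\begin{enumerate}
\item[(i)] If $V\ge1/F-f$, then the set with slices $W_t$ for $t\le T$ and $\R^{n+1}$ for $t>T$ is a supersolution.
\item[(ii)] If $V\le1/F-f$ and $\cU$ is a supersolution with $W_0\subset\cU_0$, then $W_t\subset\cU_t$ for $t<T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi$ have a local minimum on the complement at $(t,X)$, $0<t\le T$. If $X\notin\ov{W_t}$, then $D\varphi=0$ and $\partial_t\varphi\le0$. If $X\in\partial W_t$, then $D\varphi=c\nu$ with $c\ge0$, and following the boundary backwards in time gives $\partial_t\varphi+cV\le0$. This settles the case $c=0$. If $c>0$, then $V[\varphi]\ge V$, and $D^2\varphi/c$ dominates the second fundamental form of $\partial W_t$ on the tangent space. Hence $\cE[\varphi]\ge1$.

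(ii) We may assume $T<\infty$. For small $\eta>0$ choose a smooth function $d(t,X)$ which is negative exactly on $W_t$ and equals the signed distance to $\partial W_t$ wherever $|d|<\eta$. Let $K$ be large. If the conclusion fails, then for small $\eps>0$ the function
\[
\varphi=e^{-Kt}d+\frac\eps{T-t}
\]
attains a negative minimum on $\cU^c\cap\{t<T\}$. At that point $t>0$, $d<0$ and $e^{Kt}\partial_t\varphi>\partial_td+K|d|$. If $|d|\ge\eta$, this contradicts \eqref{speed} for large $K$. If $|d|<\eta$, let $Y$ be the nearest point of $\partial W_t$. The level set of $\varphi$ is a parallel hypersurface of $\partial W_t$, admissible since $\eta$ is small. For large $K$ we get
\[
V[\varphi]<V(Y)-K|d|\le\Bigl(\frac1F-f\Bigr)(Y)-K|d|\le\frac1{F(\kappa[\varphi])}-f(X).
\]
This contradicts $\cE[\varphi]\ge1$.
\end{proof}

In particular, the two parts together give the comparison principle for smooth admissible flows.

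\section{$C^0$-estimates and exponential decay}

In this section and the next one, $M_0$ is as in Theorem \ref{T1}. Unless otherwise stated, constants depend only on $F,f,R_1,R_2$. We begin with the construction of the weak solution. We write $B_R$ for the open ball of radius $R$ about the origin.

\begin{prop}\label{exist}
Assertion {\rm(i)} of Theorem \ref{T1} holds, and $B_{R_1}\subset\Omega_t\subset B_{R_2}$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $\mathfrak S$ be the family of supersolutions whose initial slice contains $\Omega_0$, and let $\Omega$ be the interior of their intersection. Apply Lemma \ref{barrier} to stationary balls. It shows that $[0,\infty)\times B_{R_2}$ belongs to $\mathfrak S$ and that every member of $\mathfrak S$ contains $[0,\infty)\times B_{R_1}$. This gives the two inclusions.

The complement of $\{0\}\times(\R^{n+1}\setminus\Omega_0)$ belongs to $\mathfrak S$, so the initial slice of $\Omega$ is contained in $\Omega_0$. Conversely, for $Y\in\Omega_0$ the segment $[0,Y]$ lies in an open solid ellipsoid $W\subset\Omega_0$. For large $K$, the family $e^{-Kt}W$, $0\le t\le1/K$, has $V\le-f$. By Lemma \ref{barrier}(ii), a fixed neighbourhood of $(0,Y)$ lies in every member of $\mathfrak S$. So the initial slice of $\Omega$ is $\Omega_0$.

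To see that $\Omega$ is a supersolution, let $\varphi|_{\Omega^c}$ have a local minimum at a point $p$ with $t>0$. Adding $|\cdot-p|^4$, we may assume that it is a strict minimum on a small closed ball $\ov B$ about $p$. There are $\cU^j\in\mathfrak S$ and $p_j\notin\cU^j$ with $p_j\to p$. Since $(\cU^j)^c\subset\Omega^c$, the minimum points of $\varphi$ on $(\cU^j)^c\cap\ov B$ converge to $p$. We pass to the limit in $\cE[\varphi]\ge1$ if $D\varphi(p)\ne0$, and in \eqref{speed} otherwise. Thus $\Omega$ is the smallest member of $\mathfrak S$.

Suppose that $\ov\Omega$ is not a subsolution. Then there are a point $p\in\ov\Omega$, a closed ball $\ov B\subset\{t>0,\ X\ne0\}$ about $p$, and a function $\varphi$ with the following properties: $\varphi(p)=0$, $\varphi<0$ on $(\ov\Omega\cap\ov B)\setminus\{p\}$, and $D\varphi\ne0$, $\cE[\varphi]>1$ on $\ov B$. Choose $\eta>0$ with $\varphi<-\eta$ on $\ov\Omega\cap\partial B$, and put
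\[
\Omega'=\Omega\setminus\bigl(\ov B\cap\{\varphi\ge-\eta\}\bigr).
\]
This set is open and strictly smaller than $\Omega$. A test function for $\Omega'$ at a point of $\Omega^c$ is a test function for $\Omega$. A point of $\Omega\setminus\Omega'$ lies in the open ball $B$. A test function there is a test function for the smooth family $\{\varphi<-\eta\}$, to which the local argument of Lemma \ref{barrier}(i) applies. So $\Omega'\in\mathfrak S$, a contradiction.

Finally, let a smooth admissible solution enclose the domains $W_t$. Then $\Omega_t\subset W_t$ by Lemma \ref{barrier}(i) and minimality, and $W_t\subset\Omega_t$ by Lemma \ref{barrier}(ii).
\end{proof}

We describe the innermost and outermost sheets of $\partial\Omega$ by
\[
\un r(t,x)=\min\{z:(t,e^zx)\notin\Omega\},\qquad\ov r(t,x)=\max\{z:(t,e^zx)\in\ov\Omega\}.
\]
Then $\un r\le\ov r$, the function $\un r$ is lower semicontinuous, and $\ov r$ is upper semicontinuous. Let $\psi(t,x)$ be smooth, and admissible at a point with $t>0$. Taking $\varphi=\log|X|-\psi(t,X/|X|)$ in Definition \ref{def}, we obtain at that point
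\begin{equation}\label{visc}
\begin{cases}
\partial_t\psi\le\cG[\psi]&\text{if $\psi$ touches $\ov r$ from above},\\
\partial_t\psi\ge\cG[\psi]&\text{if $\psi$ touches $\un r$ from below}.
\end{cases}
\end{equation}

\begin{prop}\label{decay}
There are $C,\theta_0>0$ such that $|\ov r-r_\infty|+|\un r-r_\infty|\le Ce^{-2\theta_0t}$.
\end{prop}

\begin{proof}
Let $s_0=1+\log(R_2/R_1)$ and $\ell(t)=\exp(s_0e^{-2\theta_0t})$. By \eqref{stat} and \eqref{gain}, there is $c>0$ independent of $\theta_0$ such that
\[
\frac1F-f\le-c\log\ell\ \text{ on }\ell M_\infty,\qquad\frac1F-f\ge c\log\ell\ \text{ on }\ell^{-1}M_\infty .
\]
Both families have $|V|\le C\theta_0\log\ell$, and at $t=0$ the hypersurface $M_0$ lies between them. For small $\theta_0$, Lemma \ref{barrier} and minimality show that $\Omega_t$ contains the domain enclosed by $\ell^{-1}M_\infty$ and is contained in the one enclosed by $\ell M_\infty$.
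\end{proof}

Let $c_0$ be the constant in \eqref{gain} for $X\in\cA$ and $1\le\ell\le e$. We decrease $\theta_0$ so that $2eR_2\theta_0\le c_0$, and we set
\[
\eps_T=\tfrac13e^{-\theta_0(T+1)} .
\]
The next proposition is our substitute for a gradient estimate. After a suitable shift in time, a gap of order $H$ between the two sheets is in fact much smaller than $H$.

\begin{prop}\label{gap}
There are constants $T_0,C$ with the following property. For $T\ge T_0$ and $0<H\le\eps_T$, there is $\delta\in\R$ with $|\delta|\le CTH$ such that
\[
\ov r(t,x)-\un r(t+\delta,x)\notin[H/T,\,3H]\qquad\text{for all }|t-T|\le1,\ x\in\Sn .
\]
\end{prop}

Its proof rests on a monotonicity property of $\Omega$. For $0<s\le1$, let $h_0(s)$ be the supremum of those $h\le1$ for which $[0,h]\times e^{-s}\ov{\Omega_0}\subset\Omega$. Since $\rho_0$ is continuous, $e^{-s}\ov{\Omega_0}$ is a compact subset of $\Omega_0$. Hence $h_0$, which depends on $M_0$, is positive. It is also nondecreasing.

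\begin{lem}\label{mono}
Let $0<s\le1$, $0\le\theta\le\theta_0$ and $0<h<h_0(s)$. Put
\[
\ell(t)=\exp(se^{-\theta t}),\qquad\mu(t)=\int_0^t\ell(t')^{k-1}dt' .
\]
If $(t,Y)\in\ov\Omega$, then $(\mu(t)+h,\,Y/\ell(t))\in\Omega$.
\end{lem}

\begin{proof}
For $(h',\xi)\in\R\times\R^{n+1}$ close to $(h,0)$, let $\widetilde\Omega$ be the open set with slices
\[
\widetilde\Omega_t=\ell(t)\,\Omega_{\mu(t)+h'}+e^{-\theta t}\xi .
\]
All slices contain the origin, and $\widetilde\Omega_0\supset\Omega_0$ because $h<h_0(s)$. We claim that $\widetilde\Omega$ is a supersolution.

Let $\widetilde\varphi$ have a local minimum on $\widetilde\Omega^c$ at $(t,Y)$, where $t>0$ and $Y=\ell X+e^{-\theta t}\xi$. The function $\varphi$ defined by $\varphi(\mu(t)+h',X)=\widetilde\varphi(t,\ell X+e^{-\theta t}\xi)$ has a local minimum on $\Omega^c$ at the corresponding point. With $\dot Y=\ell'X-\theta e^{-\theta t}\xi$ we have
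\[
D\varphi=\ell D\widetilde\varphi,\qquad D^2\varphi=\ell^2D^2\widetilde\varphi,\qquad\ell^{k-1}\partial_t\varphi=\partial_t\widetilde\varphi+\langle D\widetilde\varphi,\dot Y\rangle .
\]
If $D\widetilde\varphi=0$, it follows that $\partial_t\widetilde\varphi\le0$. Otherwise $X\in\partial\Omega_{\mu(t)+h'}\subset\cA$, we have $\kappa[\widetilde\varphi]=\kappa[\varphi]/\ell\in\Gamma$, and
\[
V[\widetilde\varphi]\ge\ell^kV[\varphi]-|\dot Y|\ge\frac1{F(\kappa[\widetilde\varphi])}-\ell^kf(X)-|\dot Y| .
\]
By \eqref{gain} and the choice of $\theta_0$,
\[
f(Y)-\ell^kf(X)-|\dot Y|\ge e^{-\theta t}\bigl(c_0s-eR_2\theta s-C|\xi|\bigr)\ge0
\]
if $|\xi|$ is small compared with $s$. Hence $\cE[\widetilde\varphi]\ge1$, and the claim is proved.

By minimality, $\Omega\subset\widetilde\Omega$. In other words,
\[
(t',Y')\in\Omega\quad\Longrightarrow\quad\Bigl(\mu(t')+h',\,\frac{Y'-e^{-\theta t'}\xi}{\ell(t')}\Bigr)\in\Omega .
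\]
Given $(t,Y)\in\ov\Omega$, take $(t',Y')\in\Omega$ very close to it. We can then choose $(h',\xi)$ close to $(h,0)$ so that the point on the right is $(\mu(t)+h,Y/\ell(t))$.
\end{proof}

\begin{rem}\label{stab}
The same computation with a constant $\ell\ge1$ and $h'=0$, $\xi=0$ shows that the sets $\ell\,\Omega_{\ell^{k-1}t}$ form a supersolution. So if $\Omega'$ is another weak solution and $\Omega_0'\subset\ell\,\Omega_0$, then $\Omega_t'\subset\ell\,\Omega_{\ell^{k-1}t}$ for all $t$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix $b\ge1$ such that, if $k\ne1$, we have $y/b\le|e^{(k-1)y}-1|\le by$ for $0\le y\le1$. Choose $0<h<\min(H,h_0(H/T))$, and put
\[
\delta=h\ \text{ if }k=1,\qquad\delta=7bTH\,\operatorname{sign}(k-1)\ \text{ if }k\ne1 .
\]
Suppose that $a=\ov r(t,x)-\un r(t+\delta,x)$ lies in $[H/T,3H]$ for some $x$ and some $t$ with $|t-T|\le1$. For $0\le\theta\le\theta_0$ the number $s=ae^{\theta t}$ lies in $[H/T,1]$. We may therefore apply Lemma \ref{mono} with this $s$ and with $Y=e^{\ov r(t,x)}x$. Here $\ell(t)=e^a$, and we obtain
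\begin{equation}\label{inside}
\bigl(t+\omega(\theta)+h,\ e^{\un r(t+\delta,x)}x\bigr)\in\Omega,\qquad\omega(\theta)=\int_0^t\Bigl(\exp\bigl((k-1)ae^{\theta t'}\bigr)-1\Bigr)dt' .
\end{equation}
If $k=1$, then $\omega(\theta)+h=\delta$. If $k\ne1$, then $\omega$ is continuous and has the sign of $k-1$. Moreover, for large $T_0$,
\[
|\omega(0)|\le3bH(T+1)\le6bTH,\qquad|\omega(\theta_0)|\ge\frac H{bT}\,\frac{e^{\theta_0(T-1)}-1}{\theta_0}\ge8bTH .
\]
So again $\omega(\theta)+h=\delta$ for some $\theta$. In both cases \eqref{inside} contradicts the definition of $\un r(t+\delta,x)$.
\end{proof}

\section{Regularity for large time}

In this section we prove that the two sheets merge.

\begin{prop}\label{reg}
There is a constant $T_2$ such that, for $t\ge T_2$, we have $\un r=\ov r=:r$ and $r$ is a smooth admissible solution of \eqref{scalar}. Moreover, for every $m$ and $t\ge T_2+1$,
\begin{equation}\label{schauder}
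\|r(t,\cdot)-r_\infty\|_{C^m(\Sn)}\le C_m\sup_{[t-1,t]\times\Sn}|r-r_\infty| .
\end{equation}
\end{prop}

We need two lemmas. The first one is a compactness statement for functions which satisfy an equation only on test functions with bounded derivatives. Write $Q_\sigma=\{|t|<\sigma^2,\ |x|<\sigma\}\subset\R\times\R^n$. The half-relaxed limit $\limsup^*v_j(p)$ is the upper limit of $v_j(p')$ as $j\to\infty$ and $p'\to p$, and $\liminf_*v_j$ is defined likewise. We use three classical facts.
\begin{itemize}
\item[(A)] A continuous viscosity solution of $\partial_tw-\Delta w\ge c$, with $c$ constant, satisfies this inequality in the sense of distributions \cite{I}.
\item[(B)] If $g$ has compact support and bounded derivatives $\partial_tg$, $D^2g$, then for $N>0$
\[
\bigl|\{|\partial_tg|+|D^2g|>N\}\bigr|\le C(n)N^{-1}\|\partial_tg-\Delta g\|_{L^1}.
\]
This is the weak type $(1,1)$ Calder\'on--Zygmund inequality for the parabolic metric; see \cite[Chapter I]{St}.
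\item[(C)] If $\Psi$ is convex and has a second order expansion at each point of a Borel set $E$, then $|D\Psi(E)|\ge\int_E\det D^2\Psi$; see \cite[Section 4]{Mc}. Such an expansion exists almost everywhere by Alexandrov's theorem.
\end{itemize}

\begin{lem}\label{compact}
Let $\Lambda=\partial_t-a^{il}D_{il}$, with $(a^{il})$ constant and positive definite. On $Q=Q_\sigma$, let $v_j^+$ be upper semicontinuous and $v_j^-$ lower semicontinuous, with $|v_j^\pm|\le1$ and $v_j^+\le v_j^-+o(1)$ uniformly as $j\to\infty$. Suppose that for every $N$ there are numbers $\eta_j(N)\to0$ such that, at any contact point where $|D\psi|+|D^2\psi|\le N$,
\[
\begin{cases}
\Lambda\psi\le\eta_j(N)&\text{if $\psi$ touches $v_j^+$ from above},\\
\Lambda\psi\ge-\eta_j(N)&\text{if $\psi$ touches $v_j^-$ from below}.
\end{cases}
\]
Then $\limsup^*v_j^+\le\liminf_*v_j^-$ in $Q$.
\end{lem}

\begin{proof}
After a linear change of the space variables, $\Lambda=\partial_t-\Delta$; the base of $Q$ becomes an ellipsoid. Fix concentric homothetic cylinders $Q'''\Subset Q''\Subset Q'\Subset Q$ and a large number $M$. In this proof $C$ is independent of $j$ and $M$, and $o(1)$ refers to $j\to\infty$ with $M$ fixed. Define
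\[
w(t,x)=w_j^-(t,x)=\inf_{(s,y)\in Q}\bigl\{v_j^-(s,y)+M|t-s|+M|x-y|^2\bigr\}.
\]
Then $-1\le w\le v_j^-$. For $(t,x)\in Q'$ the infimum is attained, at a point with $M|t-s|+M|x-y|^2\le2$. On $Q'$, the function $w$ is $M$-Lipschitz in $t$ and $C\sqrt M$-Lipschitz in $x$, and
\[
\Psi=\frac{|x|^2}2-\frac w{2M}
\]
is convex in $x$.

\smallskip
\emph{Step 1: $\Lambda w\ge-o(1)$ in $Q'$.} Let $\psi$ touch $w$ from below. At the contact point $|\partial_t\psi|\le M$, $|D\psi|\le C\sqrt M$ and $D^2\psi\le2MI$. If $D^2\psi$ has an eigenvalue less than $-2nM$, then $\Delta\psi\le-2M$ and $\Lambda\psi\ge0$. Otherwise $|D\psi|+|D^2\psi|\le CM$. A translate of $\psi$, plus a constant, touches $v_j^-$ from below at the minimizing point, so $\Lambda\psi\ge-\eta_j(CM)$. This proves the inequality in the viscosity sense, and by (A) in the sense of distributions.

\smallskip
\emph{Step 2: the derivatives of $w$ are much smaller than $M$ on most of $Q''$.} For large $j$, $\Lambda w+1$ is a nonnegative measure on $Q'$. Let $\chi$ be any cutoff function in $Q'$. Since $|w|\le1$, testing with $\chi$ bounds the local mass of this measure by $C$, and testing with $(1-w)\chi^2$ gives $\int\chi^2|Dw|^2\le C$. It follows that $\Lambda(\chi w)$ has total mass at most $C$. Take $\chi=1$ on $Q''$ and apply (B) to the mollifications of $\chi w$ in $x$. Their derivatives converge almost everywhere in $Q''$ to the pointwise derivatives of $w$. By Fatou's lemma and Chebyshev's inequality, we obtain a Borel set $E\subset Q''$ with
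\[
|Q''\setminus E|\le CM^{-1/4}
\]
on which $\partial_tw$ exists, $w$ has a second order expansion in $x$, and $|\partial_tw|+|Dw|+|D^2w|\le M^{1/4}$.

\smallskip
\emph{Step 3: $w$ is close to $v_j^-$ on most of $Q''$.} Let $(t,x)\in E$ and let $(s,y)$ be a minimizing point. If $s\ne t$, then $|\partial_tw|=M$, which is excluded. So $s=t$. Also $Dw=2M(x-y)$, so $y=D\Psi(t,x)$ and $|x-y|\le M^{-3/4}$. By the Lipschitz bound in $x$,
\begin{equation}\label{close}
v_j^-(t,y)\le w(t,x)\le w(t,y)+CM^{-1/4}.
\end{equation}
On $E$ we have $\det D^2\Psi\ge1-CM^{-3/4}$. By (C), the points $y$ obtained in this way from the slice $E_t$ fill a set of measure at least $(1-CM^{-3/4})|E_t|$. This set lies within distance $M^{-3/4}$ of the base of $Q''$. By Fubini's theorem, $v_j^-\le w+CM^{-1/4}$ in $Q''$ outside a set of measure at most $CM^{-1/4}$.

\smallskip
\emph{Step 4.} Applying the same steps to $-v_j^+$ gives a sup-convolution $w_j^+\ge v_j^+$ with the symmetric properties. The function $z=w_j^+-w_j^-$ satisfies $z\le2$ and $\Lambda z\le o(1)$. Since $v_j^+\le v_j^-+o(1)$, we have $z\le CM^{-1/4}+o(1)$ in $Q''$ outside a set of measure $CM^{-1/4}$. The local maximum principle for the heat equation now gives
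\[
\sup_{Q'''}z\le C\|\max(z,0)\|_{L^1(Q'')}+o(1)\le CM^{-1/4}+o(1).
\]
Thus $v_j^+\le w_j^-+CM^{-1/4}+o(1)$ and $w_j^-\le v_j^-$ on $Q'''$. The Lipschitz constant of $w_j^-$ does not depend on $j$. Hence $\limsup^*v_j^+\le\liminf_*v_j^-+CM^{-1/4}$ on $Q'''$, and we let $M\to\infty$.
\end{proof}

Cover $\Sn$ by finitely many coordinate balls of radius $1$, each contained in a chart defined on the concentric ball of radius $3$. In such a chart, equation \eqref{scalar} for $z=r-r_\infty$ reads
\[
\partial_tz=\Phi(x,z,Dz,D^2z).
\]
The function $\Phi(x,J)$ is smooth for $|x|\le2$ and small $|J|$, and all such jets $J$ are admissible. We have $\Phi(x,0)=0$, and the matrices $a^{il}(x)=\frac{\partial\Phi}{\partial z_{il}}(x,0)$ are uniformly positive definite. Put $\ov z=\ov r-r_\infty$ and $\un z=\un r-r_\infty$. Given a centre $(T,x_0)$ with $|x_0|\le1$, consider the polynomials
\[
P=c+p\cdot(x-x_0)+\tfrac12A(x-x_0)\cdot(x-x_0)+b(t-T),\qquad\|P\|=|c|+|p|+|A|+|b| .
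\]
We say that $P$ \emph{approximates at scale $\sigma$} if $b=\Phi(x_0,c,p,A)$ and
\[
|\ov z-P|\le\eps_T\sigma^{5/2},\qquad|\un z-P|\le\eps_T\sigma^{5/2}\qquad\text{on }(T,x_0)+Q_\sigma .
\]

\begin{lem}\label{improve}
There are constants $\tau,\sigma_0\in(0,1/2)$, $C_1$ and $T_1$ with the following property. Suppose that $T\ge T_1$, $\sigma\le\sigma_0$, and that $P$ approximates at scale $\sigma$ with $\|P\|\le\eps_T$. Then some $P'$ approximates at scale $\tau\sigma$, with $\|P'-P\|\le C_1\eps_T\sigma^{1/2}$.
\end{lem}

\begin{proof}
Let $v$ solve $\partial_tv=a^{il}(x_0)D_{il}v$ in $Q_1$ with $|v|\le1$, and let $P_v$ be its Taylor polynomial of parabolic degree two at the origin. Interior estimates give $C_1$ such that $\|P_v\|\le C_1-1$ and $|v-P_v|\le C_1\tau^3$ on $Q_\tau$ for $\tau<1/2$. Fix $\tau$ with $C_1\tau^3\le\frac12\tau^{5/2}$.

Suppose that no $\sigma_0,T_1$ work. Then there are counterexamples with $T_j\to\infty$, $\sigma_j\to0$, centres $x_j\to x_*$ in one chart, and polynomials $P_j$ with coefficients $J_j=(c_j,p_j,A_j)$ and $b_j$. The weak solution may depend on $j$, with $R_1,R_2$ fixed. Write $\eps_j=\eps_{T_j}$ and $H_j=\eps_j\sigma_j^{5/2}$. On $Q_1$ set
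\[
\ov v_j(t,y)=H_j^{-1}(\ov z-P_j)(T_j+\sigma_j^2t,\,x_j+\sigma_jy),
\]
and define $\un v_j$ from $\un z$ in the same way. Then $-1\le\un v_j\le\ov v_j\le1$.

Let $\psi$ touch $\ov v_j$ from above at a point where $|D\psi|+|D^2\psi|\le N$. The corresponding test function for $\ov z$ has time derivative $b_j+\eps_j\sigma_j^{1/2}\partial_t\psi$ and spatial jet
\[
J=J_j+(0,0,\eps_j\sigma_j^{1/2}D^2\psi)+O(\eps_j\sigma_j),
\]
where the errors depend on $N$. Since $\Phi(\cdot,0)=0$, we have $\Phi(x,J)-\Phi(x_j,J)=O(\sigma_j|J|)=O(\eps_j\sigma_j)$ for $|x-x_j|\le\sigma_j$. From \eqref{visc} and $b_j=\Phi(x_j,J_j)$ we deduce
\[
\partial_t\psi\le a^{il}(x_*)D_{il}\psi+o(1),
\]
uniformly for fixed $N$. The opposite inequality holds for functions touching $\un v_j$ from below.

Let $\delta_j$ be given by Proposition \ref{gap} for $T_j$ and $H_j$, and put $\delta_j'=\delta_j/\sigma_j^2$. Since $T_j\eps_j\to0$, we have $\delta_j'\to0$ and $b_j\delta_j=o(H_j)$. Let $(t,y)$ and $(t+\delta_j',y)$ lie in $Q_1$, and let $(\hat t,\hat x)=(T_j+\sigma_j^2t,x_j+\sigma_jy)$. Then
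\[
\ov r(\hat t,\hat x)-\un r(\hat t+\delta_j,\hat x)=H_j\bigl(\ov v_j(t,y)-\un v_j(t+\delta_j',y)\bigr)-b_j\delta_j\le3H_j
\]
for large $j$. By Proposition \ref{gap} the left side is less than $H_j/T_j$. Therefore
\[
\ov v_j(t,y)\le\un v_j(t+\delta_j',y)+o(1).
\]
Lemma \ref{compact} applies to these two functions on every $Q_\sigma$ with $\sigma<1$. As $\delta_j'\to0$, it gives $\limsup^*\ov v_j\le\liminf_*\un v_j$ in $Q_1$. Since $\un v_j\le\ov v_j$, both sequences converge locally uniformly to one continuous function $v$. It is a viscosity solution, hence a smooth solution, of $\partial_tv=a^{il}(x_*)D_{il}v$.

Consider $P_j+H_jP_v\bigl((t-T_j)/\sigma_j^2,(x-x_j)/\sigma_j\bigr)$, with coefficients $J_j'$ and $b_j'$. The equation for $v$ at the origin gives $\Phi(x_j,J_j')-b_j'=o(\eps_j\sigma_j^{1/2})$. Replace $b_j'$ by $\Phi(x_j,J_j')$. This changes the polynomial by $o(H_j)$ on $(T_j,x_j)+Q_{\sigma_j}$. For large $j$ the resulting polynomial $P_j'$ approximates at scale $\tau\sigma_j$, and $\|P_j'-P_j\|\le C_1\eps_j\sigma_j^{1/2}$. This is a contradiction.
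\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Decrease $\sigma_0$ so that $C_1\sigma_0^{1/2}\le1-\tau^{1/2}$. By Proposition \ref{decay}, the polynomial $P_0=0$ approximates at scale $\sigma_0$ at every centre $(T,x_0)$ with $T$ large, because $e^{-2\theta_0T}/\eps_T\to0$. Iterating Lemma \ref{improve}, we obtain polynomials $P_i$ which approximate at the scales $\sigma_i=\tau^i\sigma_0$. The choice of $\sigma_0$ keeps $\|P_i\|\le\eps_T$ at every step.

We have $|P_{i+1}-P_i|\le2\eps_T\sigma_i^{5/2}$ on $(T,x_0)+Q_{\sigma_{i+1}}$. So the coefficients of $P_{i+1}-P_i$ of parabolic degree $d$ are bounded by $C\eps_T\sigma_i^{5/2-d}$. Summing, we find a limit polynomial $P$ with $\|P\|\le\eps_T$, $b=\Phi(x_0,c,p,A)$ and
\[
|\ov z-P|+|\un z-P|\le C\eps_T\sigma^{5/2}\quad\text{on }(T,x_0)+Q_\sigma,\qquad0<\sigma\le\sigma_0 .
\]
In particular $\ov z=\un z$ at $(T,x_0)$. The estimate holds at every centre with $T$ large. By the characterization of H\"older spaces through polynomial approximation, $z=\ov z=\un z$ is bounded in the parabolic space $C^{2+1/2}$, and $P$ is its Taylor polynomial. Thus $z$ is a classical solution with small jets, along which the equation is uniformly parabolic. Schauder theory \cite{L} gives smoothness, with uniform bounds on all derivatives. Finally, since $\Phi(x,0)=0$, the function $z$ solves a homogeneous linear uniformly parabolic equation whose coefficients have uniformly bounded derivatives of every order. This yields \eqref{schauder}.
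\end{proof}

\section{$C^2$-estimates and proof of the main results}

We now consider a smooth admissible starshaped solution $M_t$ of \eqref{flow} on an interval $[0,T)$. By Proposition \ref{exist} it stays in $\cA$. Write
\[
S=\frac1F-f,\qquad u=\langle X,\nu\rangle,\qquad G=\frac Su,\qquad\Theta=\rho\,\partial_\rho f-kf,
\]
and let $\kappa_1$ be the largest principal curvature. Note that $0<u\le\rho$ and $\Theta\ge\beta\rho$.

\begin{prop}\label{C2}
Under the hypotheses of Theorem \ref{T2}, if $T<\infty$, then
\begin{equation}\label{bounds}
1/u,\quad S,\quad\kappa_1\quad\text{are bounded above on }[0,T).
\end{equation}
\end{prop}

The proof uses the linearized operator of the flow. Until the end of that proof, $\nabla$ is the connection of $M_t$ and $h_{ij}$ is the second fundamental form in an orthonormal frame. Let $A^{ij}=F^{-2}\partial F/\partial h_{ij}$, so that $A^{ij}h_{ij}=k/F$, and put
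\[
\cL=\partial_t-A^{ij}\nabla_{ij},\qquad\cP=\cL-A^{ij}h_{il}h_{lj}+\langle Df,\nu\rangle .
\]

\begin{lem}\label{evol}
For every constant vector $\xi$,
\begin{equation}\label{P}
\cP S=0,\qquad\cP u=(1-k)S+\Theta,\qquad\cP\langle\xi,\nu\rangle=\langle Df,\xi\rangle .
\end{equation}
In the barrier sense, which suffices for the maximum principle,
\begin{equation}\label{Pk}
\cP\kappa_1\le-\bigl((k+1)S+kf\bigr)\kappa_1^2+|D^2f| .
\end{equation}
\end{lem}

\begin{proof}
Along the flow, $\partial_t\nu=-\nabla S$ and $\partial_th^i_j=-\nabla^i\nabla_jS-Sh^i_lh^l_j$. The second formula gives $\cP S=0$. The first gives
\begin{equation}\label{ut}
\partial_tu=S-\langle X,\nabla S\rangle,\qquad\partial_t\langle\xi,\nu\rangle=-\langle\xi,\nabla S\rangle .
\end{equation}
By the Codazzi equation,
\[
\nabla_{ij}u=h_{ij}+\langle X,\nabla h_{ij}\rangle-h_{il}h_{lj}u,\qquad\nabla_{ij}\langle\xi,\nu\rangle=\langle\xi,\nabla h_{ij}\rangle-h_{il}h_{lj}\langle\xi,\nu\rangle .
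\]
Since $A^{ij}\nabla h_{ij}=-\nabla(1/F)$, the other two identities in \eqref{P} follow.

At a given point choose the frame so that $h_{ij}$ is diagonal and $h_{11}=\kappa_1$. The convexity of $1/F$ and Simons' identity give
\[
-\nabla_{11}\frac1F\le A^{ij}\nabla_{11}h_{ij}=A^{ij}\nabla_{ij}h_{11}+A^{ij}h_{il}h_{lj}\kappa_1-\frac kF\kappa_1^2 .
\]
Moreover $\nabla_{11}f=D^2f(e_1,e_1)-\langle Df,\nu\rangle\kappa_1$. Inserting these in the equation for $h^1_1$ and using $k/F+S=(k+1)S+kf$, we get \eqref{Pk}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C2}]
By \eqref{P},
\begin{equation}\label{G}
\cL G=2A^{ij}\nabla_i\log u\,\nabla_jG+G\Bigl((k-1)G-\frac\Theta u\Bigr),\qquad\frac\Theta u\ge\beta ;
\end{equation}
compare \cite[Lemma 3.1]{FR}. Let $g_-=\min(0,\min G_0)$ and $g_+=\max(0,\max G_0)$. In both cases (a) and (b) we have $(k-1)g_-<\beta$. So the constant $g_-$ is a subsolution of \eqref{G}, and $G\ge g_-\ge-\alpha$. Hence $S\ge-\alpha\rho\ge-\frac k{k+1}f$, and \eqref{Pk} gives
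\begin{equation}\label{PkC}
\cP\kappa_1\le C .
\end{equation}
We next show that $S$ is bounded above and that $w=e^{Kt}u$ satisfies $\cP w\ge c>0$ for some $K\ge0$.

\smallskip
\noindent\underline{Case (a)}. The constant $g_+$ is a supersolution of \eqref{G}. So $g_-\le G\le g_+$, and $S$ is bounded. Also $(k-1)G\le\beta'$ for some $\beta'\in[0,\beta)$. Therefore
\[
\cP u=\Theta-(k-1)Gu\ge(\beta-\beta')R_1,
\]
and we take $K=0$.

\smallskip
\noindent\underline{Case (b)}. Now $M_t$ is convex and encloses $B_{R_1}$, so $u\ge R_1$. Let $\mu=1/(2R_2^2)$ and $T'<T$. Suppose that $Ge^{\mu|X|^2/2}$ has a positive maximum over $[0,T']$ at a positive time. At that point $\nabla\log G=-\mu X^\top$. In a principal frame $\nabla_iu=\kappa_i\langle X,e_i\rangle$ with $\kappa_i>0$, so the gradient term in \eqref{G} is nonpositive. We also have $\cL(|X|^2/2)=Su+ku/F-\tr A$. Consequently
\begin{align*}
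0\le\cL\Bigl(\log G+\frac\mu2|X|^2\Bigr)&\le\mu^2R_2^2\tr A+(k-1)G+\mu\Bigl(Su+\frac{ku}F-\tr A\Bigr)\\
&\le\frac CF-\frac\mu2\tr A .
\end{align*}
By \eqref{trace}, $\tr A\ge kF^{-1-1/k}$. So $F\ge c$ at the maximum point, and $G$ is bounded independently of $T'$. Then $S$ and $\cP u$ are bounded, and $\cP(e^{Kt}u)=e^{Kt}(Ku+\cP u)\ge1$ for large $K$.

\smallskip
In both cases, let $C'$ be large and let $\xi$ be any unit vector. By \eqref{P} and \eqref{PkC}, the functions $C'w-\langle\xi,\nu\rangle$ and $C'w-\kappa_1$ are supersolutions for $\cP$, and they are initially nonnegative. They remain nonnegative by the maximum principle. Thus $1\le C'w$ and $\kappa_1\le C'w$, which proves \eqref{bounds}.
\end{proof}

\begin{prop}\label{extend}
A smooth admissible starshaped solution on $[0,T)$, $T<\infty$, which satisfies \eqref{bounds} extends as such a solution beyond $T$.
\end{prop}

\begin{proof}
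Since $u=\rho/v$, the gradient of $r$ is bounded. Since $\sum_i\kappa_i>0$, all principal curvatures are bounded, and by \eqref{matrix} so is the Hessian of $r$. The bound on $S$ gives $F\ge c>0$, so $\kappa$ stays in a compact subset of $\Gamma$ by \eqref{F2}. Equation \eqref{scalar} is therefore uniformly parabolic along the solution, and it is convex in the second derivatives. The estimates of Krylov \cite{K} and Schauder bound all derivatives up to time $T$, and short time existence continues the solution.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is Proposition \ref{exist}. When $\un r=\ov r=r$, the definitions of these functions show that $\Omega_t$ is the domain enclosed by the radial graph of $e^{r}$. So (ii) follows from Proposition \ref{reg}.

Let $L$ be the linearization of $\cG$ at $r_\infty$. It is elliptic, and by \eqref{scalar} and \eqref{stat} its zero order coefficient is $L1=-e^{-r}v\,\Theta<0$, evaluated on $M_\infty$. Let $\psi_1>0$ be its principal eigenfunction, with $L\psi_1=-\lambda\psi_1$. At a maximum point of $\psi_1$ we see that $\lambda>0$. There are $C,y_0>0$ with $Cy_0\le\lambda/2$ such that, for every constant $y$ with $|y|\le y_0$, the function $r_\infty+y\psi_1$ is admissible and
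\[
\bigl|\cG[r_\infty+y\psi_1]+\lambda y\psi_1\bigr|\le Cy^2\psi_1 .
\]
Hence $r_\infty+y(t)\psi_1$ is a supersolution of \eqref{scalar} if $y'=-\lambda y+Cy^2$, and a subsolution if $y'=-\lambda y-Cy^2$. For both equations, if $0<|y(0)|\le y_0$, then $|y|$ decreases and $e^{\lambda t}y(t)/y(0)\in[1/2,2]$.

By Proposition \ref{decay} there is a controlled time $T_3\ge T_2$ at which $|r-r_\infty|\le y_0\psi_1$. Comparison from that time gives $|r-r_\infty|\le Ce^{-\lambda t}$. Then \eqref{schauder} gives \eqref{rate} with $T_*=T_3+1$. If $\rho_0>\rho_\infty$, we apply Lemma \ref{barrier}(ii) from time $0$ to a subsolution with $y(0)>0$ small. This gives the lower bound in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{C2} and \ref{extend}, the smooth solution is global. By Theorem \ref{T1} it coincides with the weak solution and satisfies \eqref{rate}. Equation \eqref{scalar} then shows that the vector field $Z$ in \eqref{Z} is $O(e^{-\lambda t})$ in every $C^m$. By Gronwall's inequality, the derivatives of its flow $\phi(t,\cdot)$ and of the inverse maps are bounded uniformly in time. So $\phi(t,\cdot)$ converges to a diffeomorphism of $\Sn$ at the rate $e^{-\lambda t}$ in every $C^m$. The conclusion follows from $X=e^{r(t,\phi)}\phi$.
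\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The idea is that a sharp edge must recede faster than the speed $f$, which a smooth solution cannot do. Put
\[
\mathcal N(x,z,p)=e^{-z}f(e^zx)\sqrt{1+|p|^2}.
\]
This function is strictly convex in $p$, and every smooth admissible solution of \eqref{scalar} satisfies
\begin{equation}\label{HJ}
\partial_tr+\mathcal N(x,r,\nabla r)=\frac{e^{-r}v}F>0 .
\end{equation}
Let $\hat r=\log\hat\rho$. Denote by $\mathcal B_\eta$ the set of $\zeta\in C^\infty(\Sn)$ with $|\zeta|\le\eta$, $|\nabla\zeta|\le\eta$ and $\nabla^2\zeta\ge-\eta I$. For $\zeta\in\mathcal B_\eta$, the matrix \eqref{matrix} of $\hat r-\zeta$ is at least that of $\hat r$ minus $C\eta I$. Fix $\eta$ so small that all these functions $\hat r-\zeta$ are admissible, with $F\ge c>0$ and $\|e^{\hat r-\zeta}-\hat\rho\|_{C^1}<\eps$.

\smallskip
\emph{Two barriers.} Take normal coordinates $y$ about a point $x_0\in\Sn$ and a cutoff function $\chi\ge0$ equal to $1$ near $x_0$. Set
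\[
\zeta^\pm=\delta\chi\,\bigl(\sqrt{\sigma^2+|y|^2}-\sigma\pm y_1\bigr).
\]
The function in brackets is convex in $y$, vanishes at $0$ and has gradient at most $2$. So we can fix $\delta>0$ such that $\zeta^\pm\in\mathcal B_{\eta/2}$ for all $\sigma>0$. Let $r^\pm$ be the short time solutions of \eqref{scalar} with initial values $\hat r-\zeta^\pm$, and let $\psi=\frac12(r^++r^-)$.

At $x_0$ we have $\zeta^\pm=0$, $\nabla\zeta^\pm=\pm\delta e_1$ and $\nabla^2\zeta^\pm=(\delta/\sigma)I$. Hence $F\to\infty$ at this point as $\sigma\to0$. Write $p_0=\nabla\hat r(x_0)$ and $\mathcal N_0=\mathcal N(x_0,\hat r(x_0),\cdot)$. By \eqref{HJ}, at $(0,x_0)$,
\[
\partial_t\psi+\mathcal N(x_0,\psi,\nabla\psi)\longrightarrow\mathcal N_0(p_0)-\tfrac12\bigl(\mathcal N_0(p_0+\delta e_1)+\mathcal N_0(p_0-\delta e_1)\bigr)<0
\]
as $\sigma\to0$. Fix $\sigma$ for which the left side is negative. By continuity there are $c_1,\omega>0$ such that $r^\pm$ exist on $[0,\omega]$ and
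\begin{equation}\label{strict}
\partial_t\psi(t,x)+\mathcal N(x,z,p)\le-c_1
\end{equation}
whenever $t\le\omega$, $|x-x_0|\le\omega$, $|z-\psi(t,x)|\le\omega^2$ and $|p-\nabla\psi(t,x)|\le2\omega$. Here $|x-x_0|$ is the distance in $\R^{n+1}$.

\smallskip
\emph{The initial hypersurface.} For $0<\tau<\min(\eta/2,\omega^2,c_1\omega)$, let
\[
\zeta=\tfrac12(\zeta^++\zeta^-)+\sqrt{\tau^2+\tfrac14(\zeta^+-\zeta^-)^2}.
\]
Then $0\le\zeta-\max(\zeta^+,\zeta^-)\le\tau$. At each point, $\nabla\zeta$ is a convex combination of $\nabla\zeta^\pm$, and $\nabla^2\zeta$ dominates the same combination of $\nabla^2\zeta^\pm$. So $\zeta\in\mathcal B_\eta$. Let $r$ be the maximal smooth admissible solution of \eqref{scalar} with initial value $\hat r-\zeta$, defined on $[0,T)$.

For $t<\min(T,\omega)$, comparison gives $r\le r^\pm$, hence $r\le\psi$. The locally Lipschitz function
\[
m(t)=\max_{x\in\Sn}\bigl(r-\psi-|x-x_0|^2\bigr)
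\]
therefore satisfies $m\le0$, and $m(0)\ge-\tau$. As long as $m\ge-\omega^2$, at each maximum point we have $|x-x_0|\le\omega$, $|r-\psi|\le\omega^2$ and $|\nabla r-\nabla\psi|\le2\omega$. By \eqref{HJ} and \eqref{strict}, $m'\ge c_1$ for almost every such $t$. It follows that $0\ge m(t)\ge-\tau+c_1t$ for all $t<\min(T,\omega)$. Hence
\[
T\le\tau/c_1 .
\]

\smallskip
\emph{The curvature blows up.} The initial values of $1/u$ and $|S|$, and the numbers $1/R_1$ and $R_2$, are bounded independently of $\tau$. Consider $w=u+(k-1)tS$, an analogue of Smoczyk's quantity for the mean curvature flow \cite{Sm}. By \eqref{P}, $\cP w=\Theta\ge c>0$. The maximum principle gives $|S|\le C_0w$ and $\langle\xi,\nu\rangle\le C_0w$ for all unit vectors $\xi$, with $C_0$ independent of $\tau$. Take $\tau$ so small that $T<\eps$ and $|k-1|C_0T\le1/2$. Then $w\le2u$, so $1/u$ and $S$ are bounded on $[0,T)$. By Proposition \ref{extend}, $\kappa_1$ is unbounded.

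\medskip
(ii) We perturb a degenerate initial hypersurface, as in the examples of loss of convexity in \cite{AMZ,KS}. Since $\Gamma\ne\Gamma^+$, the cone $\Gamma$ contains a vector whose first entry is nonpositive. As $\Gamma+\ov{\Gamma^+}\subset\Gamma$ and $\Gamma$ is open, there is $a_0>0$ with $(a,1,\dots,1)\in\Gamma$ for all $a\ge-a_0$.

Choose a smooth positive function $h$ on $(-3,3)$ with $h(s)=\sqrt{9-s^2}$ for $s\le1/2$ and for $s$ near $3$, with $h(s)=s$ on $[1,2]$, and with $(h/s)'<0$ on $(0,1)\cup(2,3)$. Then $h-sh'$ vanishes on $[1,2]$ and is positive elsewhere. Let $\Sigma$ be the closure of
\[
\{(s,y)\in(-3,3)\times\R^n:\ |y|=\delta h(s)\}.
\]
It is a smooth closed hypersurface enclosing the origin, and near its poles it is an ellipsoid. Away from the poles, its curvature vector is a positive multiple of
\[
\Bigl(-\frac{\delta^2hh''}{1+\delta^2h'^2},1,\dots,1\Bigr),
\]
and $u$ is a positive multiple of $h-sh'$. Since $hh''$ is bounded above, we can fix $\delta>0$ such that $\Sigma$ is admissible.

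Start the flow from $\ell\Sigma$, where $\ell>0$. The part corresponding to $1<s<2$ lies on a cone with vertex at the origin. There $u=0$, the vector $X$ is tangent, and $1/F$ and $f$ are homogeneous along the generators, of degrees $k$ and $p$. By \eqref{ut}, at $t=0$,
\[
\partial_tu=\frac{1-k}F+(p-1)f .
\]
On $\ell\Sigma$, the function $1/F$ is of order $\ell^k$ and $f$ is of order $\ell^p$. If $1<k<p$, take $\ell$ small. Then $\partial_tu<0$ on the conical part, and $S>0$ everywhere. If $k<p<1$, take $\ell$ large. Then again $\partial_tu<0$ on the conical part. In either case, $u$ is negative somewhere at a small time $t_1>0$ up to which the solution is smooth and embedded.

Finally replace $h$ by $h+\eta\chi$, where $\chi\in C_c^\infty(-3,3)$ equals $1$ near $[1,2]$. For small $\eta>0$ the new initial hypersurface is admissible and has $u>0$, so it is smooth and starshaped. It still has $S>0$ if $k>1$. By continuous dependence on the initial data, its evolution is smooth and embedded on $[0,t_1]$, and $u$ is negative somewhere at time $t_1$.
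\end{proof}

\end{document}
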